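\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fsep}{F_{\mathrm{sep}}}
\newcommand{\etal}{\emph{et~al.}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\size}{size}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof of the Clique-Based Separator Theorem\\ for Intersection Graphs of Fat Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the separator theorem of De~Berg, Bodlaender, Kisfaludi-Bak, Marx and Van der Zanden. The theorem says that the intersection graph of $n$ fat objects in $\Reals^d$, either convex or similarly sized, has a balanced separator made of cliques of total weight $O(n^{1-1/d})$, where a clique of size $t$ may weigh $O(t^{1-1/d-\eps})$. The original proof builds cliques separately in each of logarithmically many size classes. We use one greedy rule instead: stab the largest remaining object at its center. A random box cuts the $j$-th greedy clique with probability $O(j^{-1/d})$, and the weight bound follows in one line.

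The proof also improves the balance factor from $6^d/(6^d+1)$ to $(2d+1)/(2d+2)$, and it yields a deterministic quadratic-time construction. For similarly sized objects we recover the weighted treewidth theorem of the same authors, now with $\eps=0$ allowed.
\end{abstract}

\section{Introduction}

The planar separator theorem~\cite{LT} is the reason why \textsc{Independent Set} and many other hard problems have $2^{O(\sqrt n)}$-time algorithms on planar graphs. Geometric intersection graphs can contain huge cliques, so they need not have separators with few vertices. De~Berg~\etal~\cite{BBKMZ} showed that for fat objects there is an equally useful substitute: a separator that splits into cliques, where each clique is charged much less than its size. For instance, an independent set can meet a clique $C$ in only $|C|+1$ ways, so a divide-and-conquer algorithm for \textsc{Independent Set} can afford to charge $\log(|C|+1)$. This idea is the basis of their framework for ETH-tight $2^{O(n^{1-1/d})}$-time algorithms. Our aim is to give a simple proof of the underlying separator theorem.

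Let $F$ be a family of $n$ objects in $\Reals^d$. Its \emph{intersection graph} $G[F]$ has a vertex for each object and an edge for each pair of objects with a common point. An object is \emph{$\alpha$-fat} if, for some $R>0$, it contains a ball of radius $\alpha R$ and lies in a ball of radius $R$. In particular, an $\alpha$-fat object $o$ contains a ball of radius $\alpha\diam(o)/2$. The objects are \emph{similarly sized} if their diameters differ by at most a constant factor $\sigma\geq 1$; such objects may be non-convex and even disconnected.

A set $\Fsep\subseteq F$ is a \emph{$\beta$-balanced separator} if the other objects can be divided into two groups, each of at most $\beta n$ objects, with no edge from one group to the other. Given a function $\gamma$ on the positive integers, the \emph{weight} of a partition of $\Fsep$ into cliques is the sum of $\gamma(|C|)$ over its cliques~$C$. From now on we fix
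\[
\beta:=\frac{2d+1}{2d+2}.
\]

\paragraph*{Our first contribution: a short proof of the separator theorem.}
We prove the following.

\begin{theorem}\label{thm:sep}
Fix $d\geq 2$, $\alpha>0$, $\eps>0$ and a weight function $\gamma(t)=O(t^{1-1/d-\eps})$. Suppose that $F$ consists of $n$ $\alpha$-fat objects in $\Reals^d$, and that these are either all convex or similarly sized. Then $G[F]$ has a $\beta$-balanced separator with a clique partition of weight $O(n^{1-1/d})$. For objects of constant complexity, both can be found deterministically in $O(n^2)$ time.
\end{theorem}

\begin{remark}
Theorem~1 of~\cite{BBKMZ} is the same statement with balance factor $6^d/(6^d+1)$ and running time $O(n^{d+2})$. Since $2d+1<6^d$, it follows from Theorem~\ref{thm:sep}.
\end{remark}

The proof in~\cite{BBKMZ} starts from a smallest hypercube containing a fixed fraction of the objects. It then forms cliques in three different ways: large objects are handled by a separate lemma, tiny objects become singletons, and the remaining objects are split into $O(\log n)$ size classes, each with its own set of stabbing points. To bound the weight, it applies concavity in every class, distinguishes sparse classes from dense ones, and sums a series for each kind. De~Berg~\cite{dB} later gave an $O(n\log n)$-time implementation of this construction for convex objects, with balance factor $12^d/(12^d+1)$. His algorithm is faster than ours, but it keeps the size classes and relies on the original weight analysis. Table~\ref{tab:compare} compares the three constructions.

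\begin{table}[t]
\centering\small
\begin{tabular}{lllcc}
\hline
 & Initial box & Cliques & Balance & Time\\
\hline
\cite{BBKMZ} & smallest enclosing cube & large, tiny, size classes & $6^d/(6^d+1)$ & $O(n^{d+2})$\\
\cite{dB} & from a weak $\eps$-net & large, tiny, size classes & $12^d/(12^d+1)$ & $O(n\log n)$\\
Theorem~\ref{thm:sep} & $2d$ order statistics & one greedy rule & $(2d+1)/(2d+2)$ & $O(n^2)$\\
\hline
\end{tabular}
\caption{Constructions of clique-based separators of weight $O(n^{1-1/d})$ for fat objects.}
\label{tab:compare}
\end{table}

Our proof has no size classes. We repeatedly take a largest remaining object and form a clique from all remaining objects that contain its center. The first $j$ centers are far apart compared to the objects in the $j$-th clique. Hence this clique is geometrically small, and a random box cuts it with probability $O(j^{-1/d})$. The only other fact needed for the weight bound is that the $j$-th most populous clique has at most $n/j$ members.

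Several ingredients are borrowed. Averaging over a family of nested cuts goes back to Smith and Wormald~\cite{SW}; it is also the method of Har-Peled~\cite{HP}, of Har-Peled and Quanrud~\cite{HQ}, and of~\cite{BBKMZ}. The closest argument in spirit is that of Fox and Tidor~\cite[Theorem~2.2]{FT}, which bounds the number of vertices in a separator of a ball graph. Following~\cite{HP}, they combine a random cut with a volume bound, and they shrink oversized objects into the region of interest, as we do. Our greedy rule is a variant of the selection rule in Besicovitch's covering theorem~\cite{Bes}, and the decay $j^{-1/d}$ is familiar from farthest-point orderings~\cite{Gon}. Halving a box across its longest side is standard too; see for example~\cite{CK}. What appears to be new is the use of a single ranked sequence of cliques in place of the size classes, together with our choice of the initial box.

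\paragraph*{Our second contribution: a direct proof of the treewidth bound.}
Most algorithms in~\cite{BBKMZ} use the separator through a second theorem, which needs some more terminology. A \emph{$\kappa$-partition} of a graph $G$ is a partition $\cP$ of its vertices into connected classes, each of which can be covered by $\kappa$ cliques. Contracting every class gives a simple graph $G_\cP$, in which a class $C$ has weight $\gamma(|C|)$. The \emph{weighted width} of a tree decomposition of $G_\cP$ is the largest total weight of a bag.

\begin{theorem}\label{thm:tw}
Fix $d\geq2$, $\alpha>0$, $\sigma\geq 1$ and a weight function with $1\leq\gamma(t)=O(t^{1-1/d})$. There are constants $\kappa$ and $\Delta$ for which the following holds. If $G$ is the intersection graph of $n$ similarly sized $\alpha$-fat objects in $\Reals^d$, then $G$ has a $\kappa$-partition $\cP$ such that $G_\cP$ has maximum degree at most $\Delta$ and a tree decomposition of weighted width $O(n^{1-1/d})$. The partition and the decomposition can be computed from $G$ alone in $2^{O(n^{1-1/d})}$ time.
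\end{theorem}

In~\cite{BBKMZ} this is shown for $\gamma(t)=O(t^{1-1/d-\eps})$. We keep their partition, their recursion and their reduction to unweighted treewidth, and we replace the separator step by a short direct count. A similar count for objects of one scale occurs in~\cite{KMZ}. We do not revisit the dynamic programs or the lower bounds of~\cite{BBKMZ}.

\section{Separators and tree decompositions}

\subsection{Separators for convex or similarly sized fat objects}\label{sec:sep}

All boxes are closed and axis-parallel. An object is \emph{inside} a box $H$ if it is a subset of $H$, it is \emph{outside} $H$ if it is disjoint from $H$, and otherwise it is \emph{cut} by $H$. No object inside $H$ meets an object outside $H$, so the cut objects form a separator.

Given a box $H_0$, let $f(x)$ be the $L_\infty$-distance from $x$ to $H_0$, and let $H_r:=\{x: f(x)\leq r\}$. Thus $H_r$ is obtained by moving every facet of $H_0$ outward by $r$. An object cut by $H_r$ has points $x,y$ with $f(x)\leq r<f(y)$. As $f$ is $1$-Lipschitz, we get:
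\begin{equation}\label{eq:cut}
\text{if $H_r$ cuts $o$ and $q\in o$, then } |r-f(q)|\leq \diam(o).
\end{equation}

\paragraph*{Step 1: Choosing the boxes.}
We first find a box $H_0$ for which all the boxes $H_r$ with $0<r<1$ give balanced separators. This step does not use fatness.

\begin{lemma}\label{lem:box}
Let $F$ be a family of $n\geq1$ bounded objects of positive diameter in $\Reals^d$, with repetitions allowed. After a suitable scaling, some object has diameter at most $2\sqrt d$, and there is a box $H_0$ with sides of length at most $2$ that has the following property. For every $0<r<1$, at most $\beta n$ objects are inside $H_r$ and at most $\beta n$ objects are outside $H_r$.
\end{lemma}

\begin{proof}
Let $k:=\lceil n/(2d+2)\rceil$, so that $n-k\leq\beta n$ and $n>(2d+2)(k-1)$. For each coordinate~$i$, let $a_i$ be the $k$-th smallest of the $n$ numbers $\inf_{x\in o}x_i$, and let $b_i$ be the $k$-th largest of the $n$ numbers $\sup_{x\in o}x_i$. Each of the $2d$ halfspaces $x_i\geq a_i$ and $x_i\leq b_i$ contains all but at most $k-1$ objects. Their intersection is therefore a box $Q$ that contains at least $n-2d(k-1)\geq 2k-1$ objects.

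Scale, translate and renumber the axes so that a longest side of $Q$ is $[a_1,b_1]=[-1,1]$. The objects in $Q$ then have diameter at most $2\sqrt d$. The hyperplane $x_1=0$ divides $Q$ into two closed halves, and one of them meets at least $k$ objects. Let $H_0$ be this half; by symmetry we may assume it is the half with $x_1\leq0$. Now at least $k$ objects are not outside $H_r$, because they meet $H_0$. Also, at least $k$ objects are not inside $H_r$, because they have $\sup_{x\in o}x_1\geq 1$, whereas $x_1\leq r<1$ on $H_r$.
\end{proof}

\paragraph*{Step 2: Building the cliques greedily.}
Let $F$ be as in Theorem~\ref{thm:sep}, and apply Lemma~\ref{lem:box} to it. Choose $r$ uniformly at random from $(0,1)$. Only objects that meet $H_1$ can be cut by $H_r$; let $F^*$ be the set of these objects.

\begin{lemma}\label{lem:cliques}
There is a partition of $F^*$ into cliques $C_1,\dots,C_m$, not depending on $r$, such that $H_r$ cuts some member of $C_j$ with probability $O(j^{-1/d})$.
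\end{lemma}

\begin{proof}
There is a constant $D\geq 1$ such that every object of diameter more than $D$ is convex. Indeed, in the convex case we take $D:=1$. In the similarly sized case we take $D:=2\sigma\sqrt d$, and then there are no such objects by Lemma~\ref{lem:box}. Put $\size(o):=\min(\diam(o),D)$. Let $W$ be the cube of side $4+2D$ concentric with $H_1$; it contains all points within distance $D$ of $H_1$.

Every $o\in F^*$ contains a ball $B(o)\subseteq W$ of radius $\alpha\size(o)/2$. If $\diam(o)\leq D$, this holds because $o$ is $\alpha$-fat and $o\subseteq W$. Otherwise, shrink $o$ toward a point of $o\cap H_1$ until its diameter is~$D$. The shrunken copy is $\alpha$-fat, lies in $W$, and is a subset of $o$ by convexity.

For $j=1,2,\dots$, as long as $F^*$ has unassigned objects, do the following.
\begin{quote}
Pick an unassigned object $o_j\in F^*$ of maximum size, and let $q_j$ be the center of $B(o_j)$. Assign to $C_j$ all unassigned objects of $F^*$ that contain $q_j$.
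\end{quote}
Each $C_j$ is a clique containing $o_j$, and the numbers $\delta_j:=\size(o_j)$ are non-increasing.

Let $h<i\leq j$. The object $o_i$ was not assigned to $C_h$, so $q_h\notin B(o_i)$, and hence $|q_h-q_i|\geq\alpha\delta_i/2\geq\alpha\delta_j/2$. Thus the balls of radius $\alpha\delta_j/4$ around $q_1,\dots,q_j$ have disjoint interiors. They all lie in $W$, since the $i$-th one lies in $B(o_i)$. Comparing volumes gives $j\delta_j^d=O(1)$, that is, $\delta_j=O(j^{-1/d})$.

It remains to see that $H_r$ cuts a member of $C_j$ with probability at most $2\delta_j$. This is trivial if $\delta_j\geq1$. If $\delta_j<1\leq D$, then all members of $C_j$ have diameter at most $\delta_j$. They all contain $q_j$, so by~\eqref{eq:cut} none of them is cut unless $|r-f(q_j)|\leq\delta_j$.
\end{proof}

The separator theorem follows from the two lemmas by linearity of expectation.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
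Decreasing $\eps$ if necessary, we may assume that $p:=1-1/d-\eps$ is positive. Let $\Fsep$ be the set of objects cut by $H_r$. It is a $\beta$-balanced separator by Lemma~\ref{lem:box}. The non-empty sets $C_j\cap\Fsep$ partition it into cliques, and such a clique weighs $O(|C_j|^p)$. By Lemma~\ref{lem:cliques}, the expected total weight is $O\bigl(\sum_j j^{-1/d}|C_j|^p\bigr)$.

Let $n_1\geq\dots\geq n_m$ be the numbers $|C_j|$ in sorted order. They sum to at most $n$, so $n_j\leq n/j$. Since the coefficients $j^{-1/d}$ decrease, sorting can only increase the sum (the rearrangement inequality). Therefore
\[
\sum_{j=1}^m j^{-1/d}|C_j|^p
\;\leq\;\sum_{j=1}^m j^{-1/d}n_j^p
\;\leq\; n^p\sum_{j=1}^n j^{\eps-1}
\;\leq\; n^p\int_0^n x^{\eps-1}\,dx
\;=\;\frac{n^{1-1/d}}{\eps}.
\]
So the expected weight is $O(n^{1-1/d})$, and some value of $r$ gives the desired separator.

For the running time we work, as usual, on a real RAM where $\gamma$ can be evaluated in $O(1)$ time, and where geometric operations on a single object of constant complexity take $O(1)$ time. (We need its bounding box, its diameter, an inscribed ball, a point it shares with $H_1$, the infimum and supremum of $f$ on it, and point membership tests.) We find $H_0$ by sorting. The greedy procedure has at most $n$ rounds of $O(n)$ time each. The numbers $\inf_o f$ and $\sup_o f$, for $o\in F$, divide $(0,1)$ into at most $2n+1$ open intervals, and $\Fsep$ does not change while $r$ stays in one of them. We compute the weight for one $r$ from each interval, in $O(n)$ time per interval, and output the lightest separator. Its weight is at most the expectation, and the total time is $O(n^2)$.
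\end{proof}

\subsection{From separators to weighted treewidth}

Let $G=G[F]$ and $\gamma$ be as in Theorem~\ref{thm:tw}, and let $\lambda$ be the largest diameter of an object. Every object contains a ball of radius $\alpha\lambda/(2\sigma)$. Comparing volumes, we see that
\begin{equation}\label{eq:pack}
\text{a cube of side $L$ contains only $O((L/\lambda)^d)$ pairwise disjoint objects of $F$.}
\end{equation}

We use the greedy partition of~\cite{BBKMZ}. Take an inclusion-maximal independent set $S$ of $G$, and attach every other vertex to one of its neighbors in $S$. For $s\in S$, let $V_s$ consist of $s$ and the vertices attached to it, and let $\cP:=\{V_s:s\in S\}$. This takes polynomial time and uses only the graph. For the analysis, let $U_s\subset\Reals^d$ be the union of the objects in $V_s$. All of these meet $s$, so $\diam(U_s)\leq3\lambda$.

\begin{lemma}\label{lem:tw}
The partition $\cP$ is a $\kappa$-partition with $\kappa=O(1)$. The graph $G_\cP$ has maximum degree $O(1)$ and a tree decomposition of weighted width $O(n^{1-1/d})$.
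\end{lemma}

\begin{proof}
Each class $V_s$ is connected through $s$. Its members contain balls of radius $\Omega(\lambda)$ within a set of diameter at most $3\lambda$. Hence $O(1)$ grid points stab them all, and $O(1)$ cliques cover $V_s$. If $V_{s'}$ is adjacent to $V_s$, then the whole object $s'$ lies within distance $6\lambda$ of any fixed point of $s$. The objects in $S$ are pairwise disjoint, so by~\eqref{eq:pack} there are $O(1)$ such $s'$.

Next we separate an arbitrary non-empty collection $\cQ\subseteq\cP$ whose classes have $N$ vertices in total. Apply Lemma~\ref{lem:box} to the family that has $|V_s|$ copies of $U_s$ for each $V_s\in\cQ$. After the scaling, some $U_s$ has diameter at most $2\sqrt d$, so $\lambda\leq2\sigma\sqrt d$. Let $\cQ^*$ consist of the classes $V_s\in\cQ$ for which $U_s$ meets $H_1$. These sets $U_s$ lie in a cube of side $4+6\lambda=O(1)$, so $|\cQ^*|=O(\lambda^{-d})$ by~\eqref{eq:pack}. For $r$ uniform in $(0,1)$, each of them is cut by $H_r$ with probability at most $6\lambda$, by~\eqref{eq:cut}. By H\"older's inequality, the classes whose union is cut have expected total weight at most
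\[
O(\lambda)\sum_{V_s\in\cQ^*}|V_s|^{1-1/d}
\;\leq\; O(\lambda)\,|\cQ^*|^{1/d}N^{1-1/d}
\;=\;O(N^{1-1/d}).
\]
Fix an $r$ that meets this bound. The remaining classes of $\cQ$ form two groups, according to whether their union is inside or outside $H_r$. No edge joins the groups, and each has at most $\beta N$ vertices in total.

To obtain a tree decomposition of $G_\cP[\cQ]$, decompose the two groups recursively, join the two trees by an edge, and add the cut classes to every bag. An empty group gets a single empty bag. Starting from $\cQ=\cP$, every bag ends up with weight $\sum_{i\geq0}O\bigl((\beta^in)^{1-1/d}\bigr)=O(n^{1-1/d})$.
\end{proof}

To find such a decomposition without knowing $F$, we follow~\cite{BBKMZ} and use the treewidth approximation of Bodlaender~\etal~\cite{BDDFLP}. Given a graph on $N$ vertices and an integer $k\geq1$, it runs in $2^{O(k)}N$ time and either returns a tree decomposition of width at most $5k+4$ or correctly reports that the treewidth exceeds $k$.

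\begin{proof}[Proof of Theorem~\ref{thm:tw}]
By Lemma~\ref{lem:tw}, only the computation of the decomposition remains. Build a graph $G'$ by replacing each class $C\in\cP$ with a clique $K_C$ on $\lceil\gamma(|C|)\rceil\leq2\gamma(|C|)$ vertices, and by joining $K_C$ completely to $K_{C'}$ whenever $C$ and $C'$ are adjacent in $G_\cP$. Then $G'$ has $O(n)$ vertices. Substituting $K_C$ for $C$ in the bags from Lemma~\ref{lem:tw} shows that $G'$ has treewidth $O(n^{1-1/d})$. Running the approximation algorithm for $k=1,2,\dots$ therefore gives a tree decomposition of $G'$ of width $O(n^{1-1/d})$ in $2^{O(n^{1-1/d})}$ time.

Replace each bag $X$ by $\{C\in\cP:K_C\subseteq X\}$, which has weight at most $|X|$. In any tree decomposition, every clique is contained in some bag. Applying this to the cliques $K_C$ and $K_C\cup K_{C'}$ shows that every vertex and every edge of $G_\cP$ is contained in a new bag. The nodes whose new bag contains $C$ form an intersection of subtrees, one for each vertex of $K_C$, and so they form a subtree. Thus we have a tree decomposition of $G_\cP$ of weighted width $O(n^{1-1/d})$.
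\end{proof}

\section{Conclusion}

The clique-based separator theorem for fat objects follows from a box defined by order statistics, a greedy stabbing rule, and one sum. The same box gives the weighted treewidth bound for similarly sized objects. We end with two questions about the method.
\begin{itemize}
\item The box can be found by sorting, and the best value of $r$ by a sweep, so the greedy procedure is the bottleneck. Does it have a simple implementation that matches the $O(n\log n)$ time of~\cite{dB}?
\item The final calculation needs only a random balanced cut and an ordered clique partition whose $j$-th clique is cut with probability $O(j^{-1/d})$. Is there a useful analogue for objects that are not fat, such as the pseudo-disks studied in~\cite{BKMT}?
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{dB}
M.~de Berg.
A note on reachability and distance oracles for transmission graphs.
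arXiv:2210.05788, 2022.

\bibitem{BBKMZ}
M.~de Berg, H.~L. Bodlaender, S.~Kisfaludi-Bak, D.~Marx, and T.~C. van der Zanden.
A framework for exponential-time-hypothesis-tight algorithms and lower bounds in geometric intersection graphs.
\emph{SIAM J. Comput.} 49(6):1291--1331, 2020. arXiv:1803.10633.

\bibitem{BKMT}
M.~de Berg, S.~Kisfaludi-Bak, M.~Monemizadeh, and L.~Theocharous.
Clique-based separators for geometric intersection graphs.
arXiv:2109.09874, 2021.

\bibitem{Bes}
A.~S. Besicovitch.
A general form of the covering principle and relative differentiation of additive functions.
\emph{Proc. Cambridge Philos. Soc.} 41:103--110, 1945.

\bibitem{BDDFLP}
H.~L. Bodlaender, P.~G. Drange, M.~S. Dregi, F.~V. Fomin, D.~Lokshtanov, and M.~Pilipczuk.
A $c^kn$ 5-approximation algorithm for treewidth.
\emph{SIAM J. Comput.} 45(2):317--378, 2016.

\bibitem{CK}
P.~B. Callahan and S.~R. Kosaraju.
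A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields.
\emph{J. ACM} 42(1):67--90, 1995.

\bibitem{FT}
J.~Fox and J.~Tidor.
Separators for intersection graphs of spheres.
arXiv:2603.22204, 2026.

\bibitem{Gon}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoret. Comput. Sci.} 38:293--306, 1985.

\bibitem{HP}
S.~Har-Peled.
A simple proof of the existence of a planar separator.
arXiv:1105.0103, 2011.

\bibitem{HQ}
S.~Har-Peled and K.~Quanrud.
Approximation algorithms for polynomial-expansion and low-density graphs.
\emph{SIAM J. Comput.} 46(6):1712--1744, 2017.

\bibitem{KMZ}
S.~Kisfaludi-Bak, D.~Marx, and T.~C. van der Zanden.
How does object fatness impact the complexity of packing in $d$ dimensions?
arXiv:1909.12044, 2019.

\bibitem{LT}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
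\emph{SIAM J. Appl. Math.} 36(2):177--189, 1979.

\bibitem{SW}
W.~D. Smith and N.~C. Wormald.
Geometric separator theorems and applications.
In \emph{Proc. 39th IEEE Symposium on Foundations of Computer Science}, pages 232--243, 1998.

\end{thebibliography}

\end{document}
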